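\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\mF}{\mathbb F}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\title{Relative rank and the Nullstellensatz in high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a degree preserving Nullstellensatz for the rational points of high rank varieties over a finite field. It applies to polynomials whose degree is proportional to the rank, and its constants are \emph{polynomial} in the degree $d$ of the defining equations. The only assumption on the field is that its characteristic exceeds $d$. The theorem extends to towers, in which each layer is compared only with the number of equations in it and above it. We deduce a form of the Chevalley--Warning theorem on such varieties which does not depend on the number of defining equations, and we show that the varieties are strongly $F$-regular. The proof replaces repeated Weyl differencing by a single differencing step, performed on Jordan blocks in the truncated polynomial ring.
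\end{abstract}

\maketitle

\section{Introduction}

Schmidt \cite{S} attached to a system of forms an invariant which governs the number of its integer zeros. The same invariant, under the name \emph{strength}, underlies the proof of Stillman's conjecture \cite{AH}. We write $\tilde P$ for the homogeneous part of highest degree of a polynomial $P$.

\begin{definition}[Schmidt rank]
The \emph{rank} of a form is the least number of reducible forms of the same degree whose sum it is. The rank of a collection of polynomials $Q_1,\ldots,Q_m$ of equal degree is the least rank of a non-trivial linear combination of $\tilde Q_1,\ldots,\tilde Q_m$.
\end{definition}

Let $\mF=\mF_q$ be a finite field of characteristic $p$, and let $Z(\mcQ)\subset\mF^n$ be the set of common zeros of a collection $\mcQ$ of degree $d<p$. Green and Tao \cite{GT} showed that collections of high rank are equidistributed. For fixed $d$ this is now understood with linear bounds, by a theorem of Chen and Ye \cite{CY} which improves on the polynomial bounds of \cite{Mi,J}.

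The link between equidistribution and algebra is a Nullstellensatz: a polynomial vanishing on the finite set $Z(\mcQ)$ belongs to the ideal of $\mcQ$, with no increase in degree. Versions of it appear in \cite{GT,BL,KZ}. Lampert and Ziegler \cite{LZ} proved it for \emph{regular towers}. These are filtered collections in which every layer has high rank relative to the layers below it. Their advantage is that any collection lies in the ideal of a regular tower of polynomial size, a fact which later gave polynomial bounds in Birch's theorem \cite{LSZ}.

\begin{theorem}[{\cite[Theorem 2.7]{LZ}}]\label{LZ-null}
There are constants $A(d,H)$, $B(d,H)$, $s(d)$ with the following property. Let $\mcQ$ be an $(A,B,s)$-regular tower of degree $\le d<p$ and height $\le H$. If $\deg P\le d$ and $P$ vanishes on all but a $q^{-s}$ fraction of $Z(\mcQ)$, then $P=\sum_{Q\in\mcQ}R_QQ$ with $\deg(R_QQ)\le\deg P$.
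\end{theorem}

The proofs of these results take a difference once for each degree, and so work with cubes having $2^d$ vertices. The constants in \cite{LZ} are recursively defined, and the authors ask whether those of their main theorem could at least be bounded by a tower of exponentials of bounded height. The degree of $P$ enters in the same way as the degree of the equations. Thus even for a fixed $d$, the theorem says nothing about polynomials $P$ whose degree is comparable to the rank.

We prove a Nullstellensatz with neither restriction. The general statement, for towers, is given in the next section. Here is the case of a single layer.

\begin{theorem}\label{special}
Let $2\le d<p$ and $s\ge1$. Let $Q_1,\ldots,Q_m\in\mF[x_1,\ldots,x_n]$ be polynomials of degree $d$ whose rank over the algebraic closure of $\mF$ is at least
\[
10d^3(dm+s).
\]
Then every polynomial $P$ of degree $\le sp$ which vanishes on $Z(\mcQ)$ can be written as
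\[
P=\sum_{i=1}^mR_iQ_i+\sum_{j=1}^nU_j\cdot(x_j^q-x_j),
\]
where every summand has degree $\le\deg P$.
\end{theorem}

The linear dependence on $s$ is best possible. Let $q=p$ and $Q=\sum_{i=1}^rx_iy_i-1$, which has rank $r$. The quotient of the polynomial ring by $\tilde Q$ and the $p$-th powers of the variables has dimension $\ge p^{2r-1}$, while $|Z(Q)|=p^{2r-1}-p^{r-1}$. Hence a monomial basis of the quotient is linearly dependent on $Z(Q)$, and the conclusion fails for some $P$ of degree $<2rp$. A condition on the characteristic is also needed: $1+\sum_{i=1}^r(x_i^py_i-x_iy_i^p)$ has a nonsingular leading form and has no zero over $\mF_p$.

Our method uses no exponential sums. We show that a collection of high rank acts freely, in low degrees, on $\mF[x]/(x_1^p,\ldots,x_n^p)$. This is the property of \emph{semi-regularity} which is studied in cryptography, see \cite{HPS}. Its closest antecedents in commutative algebra are the work of Han and Monsky \cite{HM} on diagonal forms, and the results of Fedder \cite{F2} and Bhatt and Singh \cite{BS} on isolated singularities. The latter concern the case $P=1$.

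\section{Main theorem}

Throughout, $k$ is an algebraically closed field of characteristic $p$ containing $\mF$, and $2\le d<p$ and $s\ge1$ are integers. Varieties and dimensions are taken over $k$.

\begin{definition}\label{tower}
\begin{enumerate}
\item A \textbf{tower} $\mcQ=(\mcQ_i)_{i\in[h]}$ of \textbf{height} $h$ and \textbf{degree} $\le d$ is a sequence of \textbf{layers}, where $\mcQ_i$ consists of $m_i\ge1$ polynomials with degrees between $2$ and $d$. The degrees within a layer may differ. We write $\mcQ_{\le i}$ and $\mcQ_{<i}$ for the truncated towers, and $\tilde\mcQ$ for the tower of leading forms.
\item Let $X_i\subset k^n$ be the zero locus of $\tilde\mcQ_{\le i}$. Let $\Sigma_i\subset X_i$ be the set of points at which the differentials of these forms are linearly dependent, and put
\[
\sigma_i=n-(m_1+\ldots+m_i)-\dim\Sigma_i.
\]
\item The tower is \textbf{$(A,B,s)$-smooth} if for every $i\in[h]$
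\[
\sigma_i\ge A(m_i+m_{i+1}+\ldots+m_h+s)^B.
\]
\end{enumerate}
\end{definition}

If $\sigma_i>0$, then $X_i$ is a complete intersection and $\sigma_i$ is the codimension of its singular locus. We have excluded linear equations, since they only replace the ambient space by a subspace. A point of $Z(\mcQ)$ is \emph{nonsingular} if the differentials of the members of $\mcQ$ are linearly independent there.

For the rest of this section we fix
\begin{equation}\label{constants}
B=2^H,\qquad A=H(10d^3)^B.
\end{equation}
Note that $B$ does not depend on $d$, and $A$ is polynomial in $d$.

\begin{theorem}[Nullstellensatz in high degree]\label{main}
Let $\mcQ$ be an $(A,B,s)$-smooth tower over $\mF$ of degree $\le d$ and height $\le H$. If a polynomial $P$ of degree $\le sp$ vanishes at all nonsingular points of $Z(\mcQ)$, then
\[
P=\sum_{Q\in\mcQ}R_QQ+\sum_{j=1}^nU_j\cdot(x_j^q-x_j),
\]
where every summand has degree $\le\deg P$. In particular, $Z(\mcQ)$ has a nonsingular point.
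\end{theorem}

As in \cite{LZ}, the lower layers may contain many more than $\sigma_h$ equations. The next result has the same feature.

\begin{theorem}[Relative Chevalley--Warning]\label{warning}
Let $\mcQ$ be as in Theorem \ref{main}, with $\mF=\mF_p$. Let $\mcP$ be any collection of polynomials whose degrees sum to $\Delta$, and suppose that $Z(\mcQ\cup\mcP)\ne\emptyset$. Let $G_1,\ldots,G_\rho$, where $\rho\le s$, be polynomials of degree $\le e$ which vanish on $Z(\mcQ\cup\mcP)$. If $\tilde\mcQ,\tilde G_1,\ldots,\tilde G_\rho$ is a regular sequence, then
\[
\rho(p-e)\le\Delta(p-1).
\]
\end{theorem}

For $e=1$ the bound is $\rho\le\Delta$, and it is attained when $\mcP$ is a norm form. Warning's theorem for the whole system would add the degrees of all members of $\mcQ$ to $\Delta$.

\begin{theorem}[$F$-regularity]\label{F-reg}
Let $\mcQ$ be an $(A,B,1)$-smooth tower of forms over $k$, of degree $\le d$ and height $\le H$. Then $k[x_1,\ldots,x_n]/(\mcQ)$ is strongly $F$-regular.
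\end{theorem}

We now compare smoothness with relative rank. Let $\mcQ$ be a tower of forms over $k$ with a single degree in each layer. Following \cite{LZ}, it is \emph{$(A',B',s)$-regular} if, for every $i$, the rank of $\mcQ_i$ in the ring $k[x]/(\mcQ_{<i})$ exceeds $A'(m_i+\ldots+m_h+s)^{B'}$.

\begin{claim}\label{reg-smooth}
There are $A'(d,H),B'(d,H)$ such that every $(A',B',s)$-regular tower over $k$ of degree $\le d$ and height $\le H$ is $(A,B,s)$-smooth.
\end{claim}

\begin{proof}
Lampert \cite[\S3]{La} proved that there are $A_0,B_0$, depending only on the degrees of the layers, for which the following holds. Suppose that $\mcQ_{<i}$ is $(A_0,B_0,t)$-regular, and that the differentials of $\mcQ_{\le i}$ are dependent on a subvariety of $X_{i-1}$ of codimension $\le t$. Then $\mcQ_i$ has rank $\le A_0(t+m_i)^{B_0}$ modulo $\mcQ_{<i}$.

Take $t=A(m_i+\ldots+m_h+s)^B+m_i$. For large $A',B'$ the first assumption holds and the conclusion fails. By induction on $i$, $X_{i-1}$ is a complete intersection, so $\sigma_i>t-m_i$.
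\end{proof}

This strengthens the results of \cite{LZ,La} on embedding an ideal in a small complete intersection.

\begin{corollary}
There is $C=C(d)$ such that any $c$ forms over $k$ of positive degrees $\le d$ lie in an ideal which is generated by a regular sequence of at most $Cc^C$ forms of degree $\le d$, and whose quotient ring is strongly $F$-regular.
\end{corollary}

\begin{proof}
By relative regularization (\cite[Theorem 2.3]{LZ}, \cite[\S4]{La}), the forms lie in the ideal of an $(A',B',1)$-regular tower of size $\le Cc^C$ whose layers have degrees $1,\ldots,d$. Restrict to the subspace cut out by the linear layer, and apply Claim \ref{reg-smooth} and Theorem \ref{F-reg}.
\end{proof}

We point out what is not proved here. We obtain no estimate for relative bias, so the question of \cite{LZ} about their bias theorem is not answered. We require $P$ to vanish at all nonsingular points, and not only at most of them. Finally, for more than one layer our constants are polynomial in $d$ only under the geometric hypothesis of Definition \ref{tower}. We have no such bound for the constants in Claim \ref{reg-smooth}.

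\subsection{Freeness in the truncated polynomial ring}

For a polynomial ring $S$ over $k$, let $\fm$ be the ideal of the variables and $\fm^{[q]}$ the ideal of their $q$-th powers. Put $\bar S=S/\fm^{[p]}$. Every form of positive degree has vanishing $p$-th power in $\bar S$.

\begin{definition}
Let $E=k[T_1,\ldots,T_m]/(T_1^p,\ldots,T_m^p)$, where $\deg T_i=d_i>0$, and let $M$ be a finite dimensional graded $E$-module. Write $M'=M/(T_1,\ldots,T_m)M$. A graded section of $M\to M'$ gives a surjection $E\otimes M'\to M$. We say that $T_1,\ldots,T_m$ act \textbf{freely up to degree $D$} if this map is bijective in degrees $\le D$. A collection of forms in $S$ is \textbf{free up to degree $D$} if it acts in this way on $\bar S$.
\end{definition}

Equivalently, $\Tor_1^E(M,k)$ vanishes in degrees $\le D$. Equivalently again, the Hilbert series satisfy
\begin{equation}\label{hilbert}
\mathrm{HS}_{M'}(t)\equiv \mathrm{HS}_M(t)\prod_{i=1}^m\frac{1-t^{d_i}}{1-t^{pd_i}}\pmod{t^{D+1}}.
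\end{equation}
If we divide the $T_i$ into two groups, they act freely up to degree $D$ if and only if the first group does so on $M$ and the second does so on the quotient by the first.

Theorems \ref{special}, \ref{main}, \ref{warning} and \ref{F-reg} will follow from the next statement. For a tower we use the notation
\[
N_i=s+d(m_i+\ldots+m_h).
\]

\begin{theorem}[Smoothness implies freeness]\label{free}
Let $\mcQ$ be a tower of forms over $k$ of degree $\le d$ and height $h$. If $\sigma_i\ge h(5d^2N_i)^{2^{h-1}}$ for all $i\in[h]$, then $\mcQ$ is free up to degree $sp$.
\end{theorem}

Here is a sketch of the proof. In Section \ref{blocks} we measure the failure of freeness of a single form $f$ by a number $\gamma$, the lowest center of a Jordan block of length less than $p$. Like the logarithm of a bias, $\gamma$ is additive for forms in separate variables, so it suffices to treat $f(x+v)-f(x)$. Unlike the bias, it is also semicontinuous. We may therefore discard all terms of higher order in $v$ at once, and no further differencing is needed. The resulting form is linear in $v$, and such forms are handled by Koszul homology in Section \ref{koszul}. In Section \ref{many} we pass from one form to a whole layer. The induction on the height is carried out in Section \ref{tangent}, and the main theorems are deduced in Section \ref{null}.

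\section{Some lemmas on Jordan blocks}\label{blocks}

Let $\Lambda=k[T]/(T^p)$, where $\deg T=\delta>0$. In this section modules are graded and finite dimensional. Every $\Lambda$-module is a direct sum of \textbf{blocks}. A block of length $\ell$ has a homogeneous basis $w,Tw,\ldots,T^{\ell-1}w$, and its \textbf{center} is $\deg w+(\ell-1)\delta/2$. It is \textbf{short} if $\ell<p$.

\begin{definition}
We write $\gamma(M)=\gamma(M;T)$ for the least center of a short block of $M$, with $\gamma(M)=\infty$ if $M$ is free.
\end{definition}

The relation $T^\ell w=0$ of a short block lies above its center. Hence $T$ acts freely up to degree $D$ whenever $\gamma(M)\ge D$.

For $0<a<p$ put $\mathcal H_a(M)=\ker T^a/\operatorname{im}T^{p-a}$. Then
\begin{equation}\label{gamma}
\gamma(M)=\min\{t+(a-1)\delta/2:\ 0<a<p,\ \mathcal H_a(M)_t\neq0\}.
\end{equation}
Indeed, a block of length $p$ contributes nothing to $\mathcal H_a$, and the generator of a short block of length $\ell$ gives a nonzero class in $\mathcal H_\ell$. Conversely, if $T^a$ kills the basis vector $T^iw$, then $i\ge\max(0,\ell-a)\ge(\ell-a)/2$, so that $i+(a-1)/2\ge(\ell-1)/2$.

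\begin{lemma}[Semicontinuity]\label{semi}
\begin{enumerate}
\item If $0\to M'\to M\to M''\to0$ is exact, then $\gamma(M)\ge\min(\gamma(M'),\gamma(M''))$.
\item Let $F^\bullet$ be a finite decreasing filtration of $M$ by graded subspaces. Suppose that $TF^j\subset F^{j+\varepsilon}$ for all $j$, where $\varepsilon\in\{0,1\}$, and let $T$ act on $\gr M$ by the induced maps $\gr^j\to\gr^{j+\varepsilon}$. Then $\gamma(M)\ge\gamma(\gr M)$.
\item If a homomorphism $M'\to M$ is bijective in degrees $\le D$, then $\gamma(M)\ge\min(\gamma(M'),D-p\delta/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{gamma}. Part (1) holds because $\mathcal H_a(M')\to\mathcal H_a(M)\to\mathcal H_a(M'')$ is exact. For (2), we have
\[
\dim\mathcal H_a(M)_t=\dim M_t-\operatorname{rank}(T^a|_{M_t})-\operatorname{rank}(T^{p-a}|_{M_{t-(p-a)\delta}}),
\]
and ranks do not increase on passing to the associated graded. For (3), the space $\mathcal H_a(M)_t$ depends only on the degrees $\le t+a\delta$, and $t+a\delta\le t+(a-1)\delta/2+p\delta/2$.
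\end{proof}

We let $T$ act on $M\otimes N$ by $T\otimes1+1\otimes T$. The next lemma is a graded form of the classical tensor product rule for Jordan blocks, see \cite{HM,GK}.

\begin{lemma}[Additivity]\label{add}
$\gamma(M\otimes N)=\gamma(M)+\gamma(N)$.
\end{lemma}

\begin{proof}
We may assume that $M$ and $N$ are blocks. Let $L_a$ be the block of length $a$ and center $0$. The module $L_p\otimes N$ is filtered by shifts of $L_p$, so it is free.

Let $a<p$, and let $w,w'$ generate $L_a,L_2$. Then $T^a(w\otimes w')=aT^{a-1}w\otimes Tw'\ne0$. For $a\ge2$ the module $L_a\otimes L_2$ needs just one more generator, whose degree exceeds that of $w\otimes w'$ by $\delta$. Hence
\[
L_a\otimes L_2\cong L_{a+1}\oplus L_{a-1},
\]
where $L_0=0$. It follows that for $b<p$ the block $L_b$ is a summand of $L_2^{\otimes(b-1)}$, and that all short blocks of $L_a\otimes L_2^{\otimes(b-1)}$ have center $0$. The same is therefore true of $L_a\otimes L_b$. This module does have a short block, because $p\nmid ab$.
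\end{proof}

We will also apply $\gamma$ to bounded complexes. By Rickard's theorem \cite[Theorem 2.1]{Ri}, in its graded form, the bounded derived category of $\Lambda$-modules modulo bounded complexes of free modules is the stable category of $\Lambda$-modules. So every bounded complex $M$ determines a module up to free summands, and hence a number $\gamma(M)$. Triangles in the stable category come from short exact sequences, so Lemma \ref{semi}(1) holds for distinguished triangles.

The shift $M[1]$ of a module is the cokernel of an embedding of $M$ in a free module. A block of length $\ell$ and center $c$ has such a cokernel of length $p-\ell$ and center $c-p\delta/2$. Thus
\begin{equation}\label{shift}
\gamma(M[j])=\gamma(M)-jp\delta/2,
\end{equation}
where $M[j]$ is $M$ placed in homological degree $j$.

\section{Koszul homology}\label{koszul}

We write $H_j(g;C)$ for the Koszul homology of homogeneous elements $g=(g_1,\ldots,g_\rho)$ on $C$. The exterior generator attached to $g_i$ has degree $\deg g_i$. The first lemma gives a bound which does not depend on the size of $\mcQ$.

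\begin{lemma}\label{slope}
Let $\mcQ=(Q_1,\ldots,Q_m)$ be forms of degree $\ge2$ in $S$ which are free up to degree $D$, and let $C=\bar S/(\mcQ)$. Let $g$ be forms such that $\mcQ,g$ is a regular sequence in $S$. Then $H_j(g;C)_t=0$ whenever $t<jp$ and $t\le D$.
\end{lemma}

\begin{proof}
Since $\mcQ,g$ is a regular sequence, $H_j(\mcQ,g;\bar S)=\Tor_j^S(S/(\mcQ,g),\bar S)$. Resolving $\bar S$ by the Koszul complex on the $p$-th powers of the variables, we see that this group vanishes in degrees $<jp$.

Let $\theta_a$ be the exterior generator attached to $Q_a$. Multiplication by the cycles $\prod_{a\in I}Q_a^{p-1}\theta_a$ defines a map of $S$-modules
\[
\bigoplus_{I\subset[m],\ |I|=i}C\Big(-p\sum_{a\in I}\deg Q_a\Big)\longrightarrow H_i(\mcQ;\bar S).
\]
The corresponding map is bijective for any free module over $k[T_1,\ldots,T_m]/(T_a^p)$, so ours is bijective in degrees $\le D$.

Now consider the spectral sequence
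\[
E^2_{j,i}=H_j(g;H_i(\mcQ;\bar S))\Longrightarrow H_{i+j}(\mcQ,g;\bar S),
\]
and argue by induction on $j$. Fix $t<jp$ with $t\le D$. No differential enters $E_{j,0}$, and those leaving it end in $E_{j-i-1,i}$ with $i\ge1$. In degree $t$, the group $E^2_{j-i-1,i}$ is a sum of groups $H_{j-i-1}(g;C)_{t'}$ with
\[
t'\le t-2ip<(j-i-1)p.
\]
These vanish by the inductive hypothesis. So $H_j(g;C)_t$ survives, and it is a quotient of $H_j(\mcQ,g;\bar S)_t=0$.
\end{proof}

\begin{lemma}[Forms linear in new variables]\label{linear}
Let $C$ be a finite dimensional graded commutative $k$-algebra, and let $g_1,\ldots,g_\rho\in C$ have degree $e\ge1$. Suppose that, for every $j$, the group $H_j(g;C)$ vanishes in degrees $<jp$. Let $y_1,\ldots,y_\rho$ be variables of degree $e$. Then
\[
\gamma\Big(C[y]/(y_1^p,\ldots,y_\rho^p);\ \sum_iy_ig_i\Big)\ge\rho(p-e).
\]
\end{lemma}

\begin{proof}
Here $\delta=2e$. Consider first $K=k[z,y]/(y^p)$, where $z$ and $y$ have degree $e$. It is a module over $k[z]\otimes\Lambda$, with $T$ acting as $yz$. For $0\le\ell<p$, the monomials $y^bz^c$ with $c\ge b-\ell$ span a submodule $K_\ell$. We have $K_0\cong k[z]\otimes\Lambda$ and $K_{p-1}=K$. For $\ell\ge1$ the quotient $K_\ell/K_{\ell-1}$ is killed by $z$, and is a block of length $p-\ell$ generated by $y^\ell$. Its center is
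\[
\ell e+(p-\ell-1)e=(p-1)e.
\]

Consequently $K^{\otimes\rho}$, a module over $k[z_1,\ldots,z_\rho]\otimes\Lambda$, has a finite filtration with quotients of the form
\[
k[z_1,\ldots,z_\rho]/(z_i:i\in I)\otimes W,
\]
where $I\subset[\rho]$ and $W$ is a finite dimensional $\Lambda$-module. By Lemma \ref{add}, $W$ is free when $I\ne[\rho]$, and $\gamma(W)=\rho(p-1)e$ when $I=[\rho]$.

Take the derived tensor product with $C$ over $k[z_1,\ldots,z_\rho]$, letting $z_i$ act as $g_i$. Since $K^{\otimes\rho}$ is free over this ring, it becomes the module in the statement. Each quotient becomes the tensor product of $W$ with the Koszul complex of $(g_i)_{i\in I}$ on $C$, with $T$ acting only on $W$. For $I\ne[\rho]$ this is a bounded complex of free $\Lambda$-modules. For $I=[\rho]$ it is quasi-isomorphic to
\[
\bigoplus_{j=0}^\rho\big(H_j(g;C)\otimes W\big)[j].
\]
By \eqref{shift} and Lemma \ref{semi}(1), the number to be estimated is at least
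\[
\min_{0\le j\le\rho}\big(jp+\rho(p-1)e-jpe\big)=\rho(p-e).\qedhere
\]
\end{proof}

\section{From one form to a layer}\label{many}

Dade's lemma \cite{Da} tests freeness over a truncated polynomial algebra on single linear combinations of the generators. We need a version with control of degrees. We prove it with the cohomology operators of a complete intersection, as in \cite{Av}. A \emph{homogeneous combination} of the $T_i$ is a non-trivial linear combination of generators of the same degree.

\begin{lemma}\label{dade}
Let $M$ be a finite dimensional graded module over $E=k[T_1,\ldots,T_m]/(T_i^p)$, where $0<d_i=\deg T_i\le d$. If every homogeneous combination acts freely on $M$ up to degree $D$, then $T_1,\ldots,T_m$ act freely up to degree $D-(m-1)pd$.
\end{lemma}

\begin{proof}
Suppose first that $m=2$. By Tate's resolution \cite{Ta}, the groups $\Tor_i=\Tor_i^E(M,k)$ are the homology of
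\[
M\otimes\textstyle\bigwedge(\theta_1,\theta_2)\otimes\Gamma(\tau_1,\tau_2),\qquad\partial\theta_i=T_i,\quad\partial\tau_i=T_i^{p-1}\theta_i.
\]
Here $\Gamma$ denotes divided powers, and $\tau_i$ has homological degree $2$ and internal degree $pd_i$.

Let $0\ne(\alpha,\beta)\in k^2$, with $\alpha\beta=0$ if $d_1\ne d_2$. The operator $\chi=\alpha\,\partial/\partial\tau_1+\beta\,\partial/\partial\tau_2$ is a surjective chain map of homological degree $-2$. Its kernel is
\[
M\otimes\textstyle\bigwedge(\theta_1,\theta_2)\otimes\Gamma(\beta\tau_1-\alpha\tau_2).
\]
Let $U$ be the homogeneous combination with $U^p=\beta T_1^p-\alpha T_2^p$, and complete it to a homogeneous basis $U,U'$. Again by \cite{Ta}, the kernel computes $\Tor(M,k)$ over the ring $k[U,U']/(U^p)$. As $U$ acts freely up to degree $D$, in those degrees this is the Koszul homology of $U'$ on $M/UM$. That vanishes in homological degrees $\ge2$. By the long exact sequence, $\chi:\Tor_3\to\Tor_1$ is bijective on each graded piece of $\Tor_3$ of degree $\le D$.

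Let $t\le D-pd$. If $d_1=d_2$, we have a pencil of maps $(\Tor_3)_{t+pd_1}\to(\Tor_1)_t$ which are bijective for all $(\alpha,\beta)\ne0$. Since $k$ is algebraically closed, both spaces are zero. If $d_1<d_2$, we have
\[
(\Tor_1)_t\cong(\Tor_3)_{t+pd_1}\cong(\Tor_1)_{t-p(d_2-d_1)}.
\]
Repeating this, we reach a degree in which $\Tor_1$ vanishes. This proves the case $m=2$.

For $m>2$, apply this case to $T_m$ and an arbitrary homogeneous combination of $T_1,\ldots,T_{m-1}$. Every such combination then acts freely on $M/T_mM$ up to degree $D-pd$, and we conclude by induction on $m$.
\end{proof}

\section{Tangent towers}\label{tangent}

For a vector $v$ of $n$ new variables, write $\partial_vQ=\sum_av_a\,\partial Q/\partial x_a$. This is a polynomial in $(x,v)$ of the same degree as $Q$. We now perform the differencing step.

\begin{proposition}[Differencing]\label{diff}
Let $\mcQ$ be a collection, possibly empty, of forms in $S=k[x]$ with degrees between $2$ and $d$, and let $f$ be a form of degree $e$, $2\le e\le d$. Let $\mcQ'\subset k[x,v_0,\ldots,v_\rho]$ consist of the forms $Q$ and $\partial_{v_j}Q$, for $Q\in\mcQ$ and $0\le j\le\rho$. Suppose that
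\begin{enumerate}
\item $\mcQ'$ is free up to degree $\rho p$, and
\item $\mcQ',\partial_{v_1}f,\ldots,\partial_{v_\rho}f$ is a regular sequence.
\end{enumerate}
Then
\[
2\gamma(\bar S/(\mcQ);f)\ge\min\Big(\frac{\rho(p-e)}{e+1},\ \rho p-\frac{pe}2\Big).
\]
\end{proposition}

\begin{proof}
Put $D=\rho p$, $M=\bar S/(\mcQ)$, $\Phi=\partial_{v_0}f$ and $g_j=\partial_{v_j}f$ for $j\in[\rho]$. Let $C$ be the truncated polynomial ring in $x,v_0,\ldots,v_\rho$ modulo $\mcQ'$. Let $C_0$ be the truncated polynomial ring in $x,v_0$ modulo the forms $Q$ and $\partial_{v_0}Q$. Subcollections of $\mcQ'$ are free up to degree $D$. So in those degrees the Hilbert series of $M$, $C_0$ and $C$ are all given by \eqref{hilbert}.

\textbf{Passing to the derivative.} The forms $f$ and $-f$ have the same blocks. By Lemma \ref{add},
\[
2\gamma(M;f)=\gamma\big(M\otimes M;\ f(x+v_0)-f(x)\big),
\]
where the coordinates on the two factors are $x$ and $x+v_0$. Filter $M\otimes M$ by the powers of the ideal $(v_0)$. The operator raises the filtration by one, and it induces multiplication by $\Phi$. There is a natural surjection $C_0\to\gr(M\otimes M)$. By \eqref{hilbert} it is bijective in degrees $\le D$. Lemma \ref{semi} gives
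\begin{equation}\label{step1}
2\gamma(M;f)\ge\min(\gamma(C_0;\Phi),\ D-pe/2).
\end{equation}

\textbf{Adding tangent vectors.} Let $C_1$ be obtained from $C_0$ by adjoining the variables $v_1,\ldots,v_\rho$ modulo their $p$-th powers. This does not change $\gamma$. Filter $C_1$ by the powers of the ideal generated by the $\partial_{v_j}Q$ with $j\ge1$. Let $E$ be the truncated polynomial algebra with one generator, of the same degree, for each of these forms. There is a surjection $C\otimes E\to\gr C_1$, and $\Phi$ acts only on the factor $C$. By \eqref{hilbert} this surjection is also bijective in degrees $\le D$. Hence
\begin{equation}\label{step2}
\gamma(C_0;\Phi)\ge\min(\gamma(C;\Phi),\ D-pe/2).
\end{equation}

\textbf{Translating.} The ring $C$ is bigraded, by the degree in $v_0$ and the degree in the other variables. Introduce a second, weighted grading in which the coordinates of $v_0$ have degree $e+1$ and the other variables have degree $1$. We write $\gamma^*$ for $\gamma$ in this grading. The form $\Phi$ is bihomogeneous, of weighted degree $2e$, so the blocks may be chosen bihomogeneous. The weighted degree of a bihomogeneous element is at most $e+1$ times its ordinary degree. Therefore
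\begin{equation}\label{step3}
\gamma(C;\Phi)\ge\gamma^*(C;\Phi)/(e+1).
\end{equation}

Let $C'=C[y_1,\ldots,y_\rho]/(y_j^p)$, where the $y_j$ have weighted degree $e$. The substitution $v_0\mapsto v_0+\sum_jy_jv_j$ preserves the ideal of $p$-th powers, and it takes $\partial_{v_0}Q$ to $\partial_{v_0}Q+\sum_jy_j\partial_{v_j}Q$. So it is an automorphism of $C'$, and it preserves the weighted grading. It follows that
\[
\gamma^*(C;\Phi)=\gamma^*(C';\Phi)=\gamma^*\Big(C';\Phi+\sum_jy_jg_j\Big)\ge\gamma^*\Big(C';\sum_jy_jg_j\Big).
\]
The inequality is Lemma \ref{semi}(2), with $\varepsilon=0$, for the filtration by powers of $(v_0)$.

By Lemma \ref{slope}, $H_j(g;C)$ vanishes in ordinary degrees $<jp$ for all $j\le\rho$. Weighted degrees are at least ordinary degrees, so the same holds in the weighted grading. Lemma \ref{linear} now gives $\gamma^*(C;\Phi)\ge\rho(p-e)$. Together with \eqref{step1}, \eqref{step2} and \eqref{step3}, this proves the proposition.
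\end{proof}

To verify the hypotheses of the proposition inductively, we need to know that smoothness survives the addition of tangent vectors.

\begin{definition}
Let $\mcQ$ be a tower and let $l_1\ge\ldots\ge l_h\ge1$. The \textbf{tangent tower} $\mcQ^{(l)}$ is the tower in the variables $x,v_1,\ldots,v_{l_1}$ whose $i$-th layer consists of the $(l_i+1)m_i$ polynomials $Q$ and $\partial_{v_j}Q$, for $Q\in\mcQ_i$ and $j\le l_i$.
\end{definition}

\begin{lemma}\label{tangent-smooth}
Let $\mcQ$ be a tower of forms, and let $X_i'$ be the zero locus of $\mcQ^{(l)}_{\le i}$. The set of points of $X_i'$ with $x\in\Sigma_i$ has dimension at most $n_i'-\kappa_i$, where
\[
n_i'=(l_1+1)n-\sum_{u\le i}(l_u+1)m_u,\qquad\kappa_i=\min_{j\le i}\big(\sigma_j-(l_j+1)(m_j+\ldots+m_i)\big).
\]
Moreover, $\sigma_i(\mcQ^{(l)})\ge\kappa_i$.
\end{lemma}

\begin{proof}
Given $x\in\Sigma_i$, let $j\le i$ be minimal with $x\in\Sigma_j$. The layers below $j$ impose independent linear conditions on the vectors $v$. So the points with a given $j$ form a set of dimension at most
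\[
\dim\Sigma_j+l_1n-\sum_{u<j}l_um_u\le n_i'-\sigma_j+\sum_{j\le u\le i}(l_u+1)m_u.
\]
This proves the first assertion. If $x\notin\Sigma_i$, the Jacobian matrix of $\mcQ^{(l)}_{\le i}$ is block triangular with respect to $x,v_1,v_2,\ldots$, and its diagonal blocks have independent rows. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We use induction on $h$. Put $a=5d^2$ and $\rho=2(d+1)^2N_h$. Then $\rho+2\le aN_h$, and in particular $\rho\le\sigma_h$. Let $\mcQ'$ be the tangent tower of $\mcQ_{<h}$ with all $l_i=\rho+1$, and call its vectors $v_0,\ldots,v_\rho$. Let $f$ be a homogeneous combination of $\mcQ_h$, of degree $e$. We check the hypotheses of Proposition \ref{diff} for $\mcQ_{<h}$ and $f$.

Hypothesis (1) is trivial for $h=1$. Suppose $h\ge2$, and let $N_i'$ be the numbers attached to $\mcQ'$ with $\rho$ in place of $s$. Then $N_i'\le(\rho+2)N_i\le aN_i^2$. The $N_j$ are decreasing, so Lemma \ref{tangent-smooth} gives
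\begin{equation}\label{kappa}
\sigma_i(\mcQ')\ge\kappa_i\ge\min_{j\le i}\big(h(aN_j)^{2^{h-1}}-aN_j^2\big)\ge(h-1)(aN_i)^{2^{h-1}}.
\end{equation}
The right hand side is at least $(h-1)(aN_i')^{2^{h-2}}$. By the inductive hypothesis, $\mcQ'$ is free up to degree $\rho p$.

For (2), put $n'=n-m_1-\ldots-m_{h-1}$. We must show that the zero locus of $\mcQ',\partial_{v_1}f,\ldots,\partial_{v_\rho}f$ has dimension at most $(\rho+2)n'-\rho$. Let $W\subset X_{h-1}$ be the closed cone on which the differentials of $\mcQ_{<h}$ and $f$ are dependent. (For $h=1$ we take $X_0=k^n$ and $\Sigma_0=\emptyset$.) Since $W\cap X_h\subset\Sigma_h$,
\[
\dim W\le\dim\Sigma_h+m_h=n'-\sigma_h\le n'-\rho.
\]
We divide the zero locus into three parts.
\begin{enumerate}
\item[(i)] Over $X_{h-1}\setminus W$, the base has dimension $\le n'$ and the fibers have dimension $(\rho+1)n'-\rho$.
\item[(ii)] Over $W\setminus\Sigma_{h-1}$, the base has dimension $\le n'-\rho$ and the fibers have dimension $(\rho+1)n'$.
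\item[(iii)] Over $\Sigma_{h-1}$, the total dimension is at most $(\rho+2)n'-\kappa_{h-1}$ by Lemma \ref{tangent-smooth}, and $\kappa_{h-1}\ge\rho$ by \eqref{kappa}.
\end{enumerate}
This proves (2).

As $p>e$, we have $p-e\ge p/(e+1)$. By the choice of $\rho$, Proposition \ref{diff} gives
\[
\gamma(\bar S/(\mcQ_{<h});f)\ge N_hp.
\]
This holds for every homogeneous combination $f$. By Lemma \ref{dade}, the layer $\mcQ_h$ acts freely on $\bar S/(\mcQ_{<h})$ up to degree $N_hp-(m_h-1)pd\ge sp$. The collection $\mcQ_{<h}$ is also free up to degree $sp$, being part of $\mcQ'$. Hence so is $\mcQ$.
\end{proof}

\section{Nullstellensatz}\label{null}

We pass from freeness to rational points by multiplying by the indicator function of $Z(\mcQ)$, as in Chevalley's argument. The degree of this function may be far larger than $sp$, so we multiply one layer at a time. In this section we consider towers of degree $\le d$ which satisfy
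\begin{equation}\label{hyp}
\sigma_i\ge h(10d^2N_i)^{2^{h-1}}\qquad\text{for all }i\in[h].
\end{equation}

\begin{proposition}\label{split}
Let $\mcQ$ be a tower of forms satisfying \eqref{hyp}, let $u=\prod_{Q\in\mcQ}Q$, and let $q\ge p$ be a power of $p$. If $w$ is a form of degree $\le sp$ and $w\notin(\mcQ)+\fm^{[q]}$, then $wu^{q-1}\notin\fm^{[q]}$.
\end{proposition}

\begin{proof}
First let $q=p$. Put $M_i=\bar S/(\mcQ_{\le i})$, and let $u_i$ be the product of the members of $\mcQ_i$. For $j\le i$ we have $N_i+d(m_j+\ldots+m_i)\le2N_j$. So Theorem \ref{free} applies to $\mcQ_{\le i}$ with $N_i$ in place of $s$, and $\mcQ_i$ acts freely on $M_{i-1}$ up to degree $N_ip$.

Let $w_i=w\prod_{j>i}u_j^{p-1}$. By assumption $w_h\ne0$ in $M_h$. Suppose that $w_i\ne0$ in $M_i$. Then $w_i$ is a minimal generator of $M_{i-1}$ for the action of $\mcQ_i$. The form $w_{i-1}=w_iu_i^{p-1}$ has degree at most $N_ip$, so it is nonzero in $M_{i-1}$ by freeness. We conclude that $w_0=wu^{p-1}$ is nonzero in $\bar S$.

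For $q>p$ we use induction, together with Fedder's description \cite{F1} of Frobenius splittings. Every $g\in S$ is uniquely a sum $\sum_\alpha g_\alpha^px^\alpha$ over $\alpha\in\{0,\ldots,p-1\}^n$. Let $\operatorname{Tr}(g)=g_{(p-1,\ldots,p-1)}$. This map is additive and satisfies $\operatorname{Tr}(a^pg)=a\operatorname{Tr}(g)$.

Choose forms $b_1,\ldots,b_r$ which are a basis of $M_h$ in degrees $\le sp$. By the case $q=p$, the $b_ju^{p-1}$ are linearly independent in $\bar S$. The coefficient of $(x_1\cdots x_n)^{p-1}$ in a product is a perfect pairing on $\bar S$. So there are forms $c_i$ for which the maps $\phi_i(g)=\operatorname{Tr}(c_iu^{p-1}g)$ satisfy
\[
\phi_i(b_j)\equiv\delta_{ij}\pmod\fm.
\]
Each $\phi_i$ preserves the ideal $(\mcQ)$. It takes a form of degree $t$ to zero or to a form of degree $(t-\deg b_i)/p\le t$.

By induction on the degree, we can write $w\equiv\sum_ja_j^pb_j$ modulo $(\mcQ)$. Let $J=(\mcQ)+\fm^{[q/p]}$. Since $w\notin(\mcQ)+\fm^{[q]}$, some $a_j$ lies outside $J$. We have $\phi_i(w)\equiv\sum_ja_j\phi_i(b_j)$ modulo $J$, and the matrix $(\phi_i(b_j))$ is invertible over the local ring $S/J$. So $\phi_i(w)\notin J$ for some $i$. By the inductive hypothesis,
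\[
\operatorname{Tr}(c_iwu^{q-1})=\phi_i(w)u^{q/p-1}\notin\fm^{[q/p]}.
\]
As $\operatorname{Tr}(\fm^{[q]})\subset\fm^{[q/p]}$, it follows that $wu^{q-1}\notin\fm^{[q]}$.
\end{proof}

\begin{lemma}\label{points}
Let $\mcQ$ be a tower over $\mF$ satisfying \eqref{hyp}. If $P\neq0$ has degree $\le sp$ and vanishes on $Z(\mcQ)$, then $\tilde P\in(\tilde\mcQ)+\fm^{[q]}$.
\end{lemma}

\begin{proof}
Membership in this ideal is the same over $\mF$ and over $k$. The polynomial $P\prod_{Q\in\mcQ}(1-Q^{q-1})$ vanishes on all of $\mF^n$. Hence every monomial of its leading form has an exponent $\ge q$. This leading form is $\pm\tilde P\prod_Q\tilde Q^{q-1}$, so the lemma follows from Proposition \ref{split}.
\end{proof}

If $\tilde P=\sum R_Q\tilde Q+\sum U_jx_j^q$ with homogeneous coefficients, then
\begin{equation}\label{lower}
P-\sum R_QQ-\sum U_j\cdot(x_j^q-x_j)
\end{equation}
has smaller degree than $P$ and takes the same values on $Z(\mcQ)$. By induction on the degree, Theorems \ref{special} and \ref{main} therefore reduce to showing that $\tilde P\in(\tilde\mcQ)+\fm^{[q]}$.

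\begin{proof}[Proof of Theorem \ref{special}]
Let $c$ be the codimension in $k^n$ of the locus where the differentials of $\tilde Q_1,\ldots,\tilde Q_m$ are dependent. Kazhdan, Lampert and Polishchuk \cite{KLP} proved that, when $p\nmid d$, the rank over the algebraic closure is at most $(d-1)(c+m-1)$. Our hypothesis thus gives
\[
\sigma_1\ge c-m\ge\frac{10d^3}{d-1}(dm+s)-2m\ge10d^2(dm+s).
\]
This is \eqref{hyp} for $h=1$, and Lemma \ref{points} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{constants} we have $\sigma_i\ge h(10d^2N_i)^{2^h}$. Put $l_i=m_i+\ldots+m_h$. Number the members of the tower as $Q_1,\ldots,Q_{l_1}$, starting from the top layer, so that $a\le l_i$ whenever $Q_a\in\mcQ_i$. Let $\mcG$ be the tower whose $i$-th layer consists of
\[
Q_a\quad\text{and}\quad\partial_{v_j}Q_a-\delta_{aj}\qquad(Q_a\in\mcQ_i,\ j\le l_i).
\]
Its leading forms make up the tangent tower $\tilde\mcQ^{(l)}$. The numbers $N_i'$ attached to $\mcG$ satisfy $N_i'\le s+dl_i(l_i+1)\le N_i^2$. By Lemma \ref{tangent-smooth},
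\[
\sigma_i(\mcG)\ge\min_{j\le i}\big(h(10d^2N_j)^{2^h}-N_j^2\big)\ge h(10d^2N_i^2)^{2^{h-1}}.
\]
So $\mcG$ satisfies \eqref{hyp}.

At a point $(x,v)\in Z(\mcG)$, the square matrix $(\partial_{v_j}Q_a)$ is triangular with unit diagonal. Hence $x$ is a nonsingular point of $Z(\mcQ)$, and $P(x)=0$. By Lemma \ref{points}, $\tilde P$ lies in the ideal generated by $\tilde\mcG$ and the $q$-th powers of all the variables. Setting $v=0$, we get $\tilde P\in(\tilde\mcQ)+\fm^{[q]}$. The last assertion of the theorem follows by taking $P=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{warning}]
Let $W$ be a polynomial of least degree which agrees with $\prod_{P\in\mcP}(1-P^{p-1})$ on $Z(\mcQ)$. Then $W\ne0$ and $\deg W\le\Delta(p-1)$. By minimality and \eqref{lower}, $\tilde W$ is nonzero in $C=\bar S/(\tilde\mcQ)$.

Suppose that $\deg W<\rho(p-e)$. Each $WG_j$ vanishes on $Z(\mcQ)$ and has degree $<\rho p\le sp$. By Lemma \ref{points}, $\tilde W\tilde G_j=0$ in $C$. So $\tilde W$ gives a nonzero element of the top Koszul homology $H_\rho(\tilde G_1,\ldots,\tilde G_\rho;C)$, of degree at most $\deg W+\rho e<\rho p$. But $\tilde\mcQ$ is free up to degree $sp$ by Theorem \ref{free}, so this contradicts Lemma \ref{slope}.
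\end{proof}

\begin{proof}[Proof of Theorem \ref{F-reg}]
The ring $R=S/(\mcQ)$ is a graded complete intersection with $\sigma_h\ge2$, so it is a normal domain. Let $u=\prod_{Q\in\mcQ}Q$. By Glassbrenner's criterion \cite{Gl}, it is enough to find a form $c$ such that $R_c$ is regular and $cu^{p-1}\notin\fm^{[p]}$.

Use the tangent tower $\mcQ^{(l)}$ from the proof of Theorem \ref{main}, and put $z_{aj}=\partial_{v_j}Q_a$. Let $\pi$ be the product of the $z_{aj}^{p-1}$ over those $z_{aj}$ with $a\ne j$ which belong to this tower. These include all $z_{aj}$ with $j<a$, and $\pi$ kills each of them in the truncated polynomial ring. In that ring we therefore have
\[
u^{p-1}\pi\det(z_{aj})=u^{p-1}\pi\prod_az_{aa}.
\]
The right hand side divides the $(p-1)$-st power of the product of all members of $\mcQ^{(l)}$. So it is nonzero, by Proposition \ref{split} with $w=1$.

By the Cauchy--Binet formula, $\det(z_{aj})$ lies in the ideal of maximal minors of the Jacobian matrix of $\mcQ$. Hence one of these minors $c$ satisfies $cu^{p-1}\notin\fm^{[p]}$, and $R_c$ is regular by the Jacobian criterion.
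\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} Ananyan, T., Hochster, M. \emph{Small subalgebras of polynomial rings and Stillman's conjecture}. J. Amer. Math. Soc. 33 (2020), 291--309.
\bibitem{Av} Avramov, L. \emph{Modules of finite virtual projective dimension}. Invent. Math. 96 (1989), 71--101.
\bibitem{BS} Bhatt, B., Singh, A. \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}. Math. Ann. 362 (2015), 551--567.
\bibitem{BL} Bhowmick, A., Lovett, S. \emph{Bias vs structure of polynomials in large fields, and applications in effective algebraic geometry and coding theory}. arXiv:1506.02047.
\bibitem{CY} Chen, Q., Ye, K. \emph{Partition rank and analytic rank over finite field}. arXiv:2611.30721.
\bibitem{Da} Dade, E. \emph{Endo-permutation modules over $p$-groups, II}. Ann. of Math. 108 (1978), 317--346.
\bibitem{F1} Fedder, R. \emph{$F$-purity and rational singularity}. Trans. Amer. Math. Soc. 278 (1983), 461--480.
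\bibitem{F2} Fedder, R. \emph{$F$-purity and rational singularity in graded complete intersection rings}. Trans. Amer. Math. Soc. 301 (1987), 47--62.
\bibitem{GK} Gelfand, S., Kazhdan, D. \emph{Examples of tensor categories}. Invent. Math. 109 (1992), 595--617.
\bibitem{Gl} Glassbrenner, D. \emph{Strong $F$-regularity in images of regular rings}. Proc. Amer. Math. Soc. 124 (1996), 345--353.
\bibitem{GT} Green, B., Tao, T. \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}. Contrib. Discrete Math. 4 (2009), no. 2, 1--36.
\bibitem{HM} Han, C., Monsky, P. \emph{Some surprising Hilbert--Kunz functions}. Math. Z. 214 (1993), 119--135.
\bibitem{HPS} Hodges, T., Petit, C., Schlather, J. \emph{First fall degree and Weil descent}. Finite Fields Appl. 30 (2014), 155--177.
\bibitem{J} Janzer, O. \emph{Polynomial bound for the partition rank vs the analytic rank of tensors}. Discrete Analysis 2020:7.
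\bibitem{KLP} Kazhdan, D., Lampert, A., Polishchuk, A. \emph{Schmidt rank and singularities}. Ukrainian Math. J. 75 (2024).
\bibitem{KZ} Kazhdan, D., Ziegler, T. \emph{Properties of high rank subvarieties of affine spaces}. Geom. Funct. Anal. 30 (2020), 1063--1096.
\bibitem{La} Lampert, A. \emph{Small ideals in polynomial rings and applications}. arXiv:2309.16847.
\bibitem{LSZ} Lampert, A., Snowden, A., Ziegler, T. \emph{Polynomial bounds for Birch's theorem}. arXiv:2512.00697.
\bibitem{LZ} Lampert, A., Ziegler, T. \emph{Relative rank and regularization}. Forum Math. Sigma 12 (2024).
\bibitem{Mi} Mili\'cevi\'c, L. \emph{Polynomial bound for partition rank in terms of analytic rank}. Geom. Funct. Anal. 29 (2019), 1503--1530.
\bibitem{Ri} Rickard, J. \emph{Derived categories and stable equivalence}. J. Pure Appl. Algebra 61 (1989), 303--317.
\bibitem{S} Schmidt, W. M. \emph{The density of integer points on homogeneous varieties}. Acta Math. 154 (1985), 243--296.
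\bibitem{Ta} Tate, J. \emph{Homology of Noetherian rings and local rings}. Illinois J. Math. 1 (1957), 14--27.
\end{thebibliography}

\end{document}
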